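\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\priv}{\mathit{priv}}
\newcommand{\pub}{\mathit{pub}}
\newcommand{\ind}{\mathit{ind}}
\newcommand{\Off}{\mathit{Off}}
\newcommand{\On}{\mathit{On}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\NEXP}{\textsf{NEXPTIME}}
\newcommand{\coNEXP}{\textsf{Co-NEXPTIME}}
\newcommand{\problem}[3]{\par\smallskip\noindent
  \fbox{\parbox{.96\linewidth}{\textbf{#1:}\\
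  \textsc{Input}: #2\\ \textsc{Problem}: #3}}\par\smallskip}

\title{Timed Opacity on a Budget: One Extra Clock Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A timed automaton is opaque when its timestamped actions do not reveal
whether a private location was visited. This property is undecidable.
Andr\'e, D\'epernet and Lefaucheux showed that it becomes \coNEXP-complete
when the attacker makes at most $N$ observations, whether these are the first
$N$ actions, are triggered at times fixed in advance, or are triggered at
times chosen during the run. Their algorithm adds one clock per observation
and explores part of a doubly exponential region automaton.
In this article, we give a shorter proof of their theorem. A violation of
opacity involves at most $2N+1$ dates, and stretching time turns all of them
into integers. One additional clock and the ordinary region automaton then
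suffice, and a single argument covers the three attackers as well as inclusion
of $N$-bounded timed languages. We also give a short proof of the lower bound,
valid for one observation of one action.
\end{abstract}

\section{Introduction}

Opacity asks that an observer who knows a system, and sees part of what it
does, be unable to tell whether something secret happened. In a real-time
system, the dates of the visible actions are part of the observation, and they
may betray the secret on their own. Timed automata (TAs)~\cite{AD94} are a
standard model in which to study such leaks.

For an attacker who sees every visible action with its date, opacity of TAs is
undecidable~\cite{Cas09}. Andr\'e, D\'epernet and Lefaucheux~\cite{ADL26}
recovered decidability for all TAs, in dense time and with silent transitions,
by giving the attacker a budget of $N$ observations. They studied three ways
of spending this budget, and proved each resulting problem \coNEXP-complete.
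The purpose of this article is to prove that theorem more simply.

\subsection{Related work}

Three lines of work are relevant.

First, the proof in~\cite[Section~6]{ADL26} proceeds as follows. The TA is
unfolded into $N+1$ copies. It receives $N+1$ new clocks, and new letters that
report the order of the fractional parts of the observed dates. The resulting
untimed words are shown to characterise equivalence classes of timed words.
As $N$ is written in binary, the region automaton is now doubly exponential,
and a counting argument is needed to show that a single word meets only
exponentially many regions. A counterexample is then guessed and checked by
matrix products. The second and third attackers each require a further
unfolding. Hardness comes from regular expressions with squaring, with an
exponentially large budget. Earlier, bounded-length behaviours of TAs were
studied in~\cite{LRNA17}, in the absence of silent loops.

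Second, the case of one observation is essentially \emph{execution-time
opacity}~\cite{ALMS22}, which is reduced to a comparison of unary automata
in~\cite{ALM23}. Rosenmann~\cite{Ros19} computes the set of dates at which a
TA can act. D\'epernet and Lefaucheux~\cite{DL26} recently proved
execution-time opacity \coNEXP-complete, deriving hardness from a lower bound
for parametric timed model checking~\cite{QSW17}. Hardness for a single
observation is therefore known, and we claim only a direct proof of it.

Third, our tools are classical. Invariance of TAs under monotone deformations
of time is the invariance under \emph{timed automorphisms} of~\cite{CLP20}.
It is also used in~\cite{ADL26}, where it is credited to Duflot and
to~\cite{ADLL26}. Like~\cite{ADL26}, we use a tick clock, we regard the
attacker's switch-on times as part of the observation, and we guess exponents
in binary before squaring Boolean matrices. The last technique goes back to
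the work of Stockmeyer and Meyer on unary languages~\cite{SM73}. So does the
Chinese remainder encoding in our lower bound, which is used with
exponentially many primes in~\cite{GLRSS17}. Storing bits in clocks is in the
spirit of the hardness proof of~\cite{AD94}.

\subsection{Contributions}

Our main contribution is a simpler upper bound, based on two ideas.
\begin{enumerate}
\item \emph{Move the counterexample onto the integers.} After multiplying the
constants of the TA by $2N+2$, every counterexample can be deformed into one
with integer dates. There is then no order of fractional parts to remember.
The budget enlarges the constants instead of the set of clocks, so the whole
region automaton has exponential size. This removes the $N$ observation
clocks, their letters, the classes of timed words and the counting of regions.
Only the attacker's dates become integers: all other transitions still happen
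in dense time.
\item \emph{Keep the attacker out of the automaton.} We record in a
\emph{log} when the sensor was switched on and what it saw. The three
attackers differ only in the logs they may produce, which is a condition on
the order of dates. This removes the three unfoldings.
\end{enumerate}
For the lower bound, we let a TA evaluate a circuit once per time unit, and
read a single date as a colouring of a succinct graph.

We use no result of~\cite{ADL26} or~\cite{DL26}. Beyond textbook facts, we
rely on the region construction, on the \NEXP-hardness of succinct
3-colourability, and on a crude bound on the $j$th prime.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation for TAs, and
Section~\ref{sec:problems} states the problems. Section~\ref{sec:main} proves
the theorem. Perspectives are given in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Timed Automata}

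A \emph{constraint} is a conjunction of comparisons $x\bowtie c$, where $x$ is
a clock, ${\bowtie}\in\{<,\leq,=,\geq,>\}$, and $c\in\Nat$ is written in
binary. A \emph{date} is an element of $\Rp$.

\begin{defi}[TA]
A TA $\A$ consists of finite sets of actions, locations and clocks; an initial
location; sets of private and of final locations; a constraint for each
location, called its invariant; and finitely many edges. An edge has a source,
a target, a constraint called its guard, a set of clocks to reset, and a
label, which is an action or the silent symbol~$\varepsilon$.
\end{defi}

A \emph{path} is a finite sequence of consecutive edges starting from the
initial location, taken at non-decreasing dates, such that each guard holds
when its edge is taken and each invariant holds throughout the stay in its
location. The value of a clock at date $t$ is $t-t'$, where $t'$ is the date
of its last reset, or $0$ if there is none. As usual, the initial invariant is
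assumed to hold at date~$0$. A \emph{configuration} is a location together
with values for the clocks.

A \emph{run} is a path that ends at its first visit to a final location. Its
\emph{trace} is the timed word $(a_1,t_1)\cdots(a_n,t_n)$ listing the labels
and dates of its non-silent edges. We write $\Tr(\A)$ for the set of traces
of~$\A$. A set of timed words is \emph{$N$-bounded} if each of its words has
at most $N$ letters.

\subsection{Region Automaton}

\begin{thm}[\cite{AD94}]\label{thm:regions}
Consider a TA with location set $L$, with $H$ clocks, and with constants at
most~$M$. Its configurations can be partitioned into at most
$m=|L|\cdot H!\cdot 2^H(2M+2)^H$ \emph{regions}, each of which determines the
location and the set of clocks equal to~$0$. In time polynomial in $m$ and the
size of the TA, one can compute a graph on the regions, the \emph{region
automaton}, with the following property. There is a walk
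$r_0\xrightarrow{e_1}r_1\cdots\xrightarrow{e_k}r_k$ from the initial
region~$r_0$ if and only if some path of the TA takes the edges
$e_1,\dots,e_k$ and is in $r_i$ just after $e_i$, for each~$i$.
\end{thm}

\section{Opacity Problems with a Limited Budget}\label{sec:problems}

The definitions in this section are those of~\cite{ADL26}.

\subsection{Private and Public Traces}

A run is \emph{private} if it visits a private location, and \emph{public}
otherwise. The traces of the private runs of $\A$ are those of a TA
$\A_\priv$, obtained as follows. Delete the edges leaving final locations,
store in the location a bit telling whether a private location has been
visited, and keep as final only the final locations whose bit is~$1$. Asking
for the bit to be $0$ gives a TA $\A_\pub$ for the public traces.

\subsection{The Three Attackers}

The attacker switches a sensor on, sees the next action, and chooses when to
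switch the sensor on again.

\begin{defi}[Time selection function]
A \emph{time selection function} $\sigma$ maps timed words to
$\Rp\cup\{\infty\}$ and is non-decreasing for the prefix order. Its
\emph{projection} is given by $\pi_\sigma(\varepsilon)=\varepsilon$ and
\[
\pi_\sigma(w\cdot(a,t))=
\begin{cases}
\pi_\sigma(w)\cdot(a,t) & \text{if } t\geq\sigma(\pi_\sigma(w)),\\
\pi_\sigma(w) & \text{otherwise.}
\end{cases}
\]
It is \emph{$N$-finite} for $\A$ if $\pi_\sigma(\Tr(\A))$ is $N$-bounded.
\end{defi}

\begin{defi}[Opacity]
A TA $\A$ is \emph{weakly opaque} against $\sigma$ if
$\pi_\sigma(\Tr(\A_\priv))\subseteq\pi_\sigma(\Tr(\A_\pub))$. It is
\emph{fully opaque} against $\sigma$ if these two sets are equal.
\end{defi}

Two families of functions are singled out. For $N\in\Nat$, let $\sigma_N(v)$
be $0$ if $|v|<N$ and $\infty$ otherwise. For a non-decreasing sequence of
dates $\tau=(\tau_0,\dots,\tau_{N-1})$, put $\tau_i=\infty$ for $i\geq N$, and
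let $\sigma_\tau(v)=\tau_{\ind(v)}$, where
\[
\ind(\varepsilon)=0,\qquad
\ind(v\cdot(a,t))=\min\{i>\ind(v)\mid\tau_i\geq t\}.
\]
Both $\sigma_N$ and $\sigma_\tau$ are infinite on words of length at
least~$N$. In the problems below, $N$ is written in binary, and so are the
entries of $\tau$, which are rational (see Remark~\ref{rem:tau} for other
encodings).

\problem{Opacity for the first $N$ observations}
{A TA $\A$ and $N\in\Nat$}
{Is $\A$ weakly (resp.\ fully) opaque against $\sigma_N$?}

\problem{Opacity for $N$ static observations}
{A TA $\A$ and a sequence $\tau$ of $N$ dates}
{Is $\A$ weakly (resp.\ fully) opaque against $\sigma_\tau$?}

\problem{Opacity for $N$ dynamic observations}
{A TA $\A$ and $N\in\Nat$}
{Is $\A$ weakly (resp.\ fully) opaque against every $N$-finite $\sigma$?}

\problem{Inclusion of $N$-bounded languages}
{$N\in\Nat$ and two TAs $\A,\B$ whose sets of traces are $N$-bounded}
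{Does $\Tr(\A)\subseteq\Tr(\B)$ hold?}

\section{Complexity of Opacity with a Limited Budget}\label{sec:main}

\begin{thm}[Andr\'e, D\'epernet and Lefaucheux]\label{thm:main}
Weak and full opacity for the first $N$ observations, for $N$ static
observations and for $N$ dynamic observations are \coNEXP-complete. So is
inclusion of $N$-bounded languages.
\end{thm}

We first express all these problems as the search for a log
(Section~\ref{sec:logs}), and make its dates integers
(Section~\ref{sec:stretch}). Membership (Section~\ref{sec:upper}) and hardness
(Section~\ref{sec:lower}) follow.

\subsection{Logs}\label{sec:logs}

\begin{defi}[Log]
A \emph{log} of length $n$ is a sequence
$\lambda=(s_1,a_1,t_1)\cdots(s_n,a_n,t_n)\,s_{n+1}$, where the $a_i$ are
actions and
\[
0=t_0\leq s_1\leq t_1\leq\dots\leq s_n\leq t_n\leq s_{n+1}.
\]
All these numbers are dates, except that $s_{n+1}$ may be $\infty$. A timed
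word \emph{fits} $\lambda$ if it can be written
\[
u_1\,(a_1,t_1)\,u_2\cdots u_n\,(a_n,t_n)\,u_{n+1}
\]
where every date in $u_i$ is smaller than $s_i$. The log \emph{separates $\A$
from $\B$} if some trace of $\A$ fits it and no trace of $\B$ does.
\end{defi}

One reads $s_i$ as the date at which the sensor is switched on for the $i$th
time. Write $v_i=(a_1,t_1)\cdots(a_i,t_i)$. We say that $\lambda$
\emph{follows} $\sigma$ if
\begin{equation}\label{eq:follow}
s_i=\max\big(t_{i-1},\sigma(v_{i-1})\big)\qquad\text{for }1\leq i\leq n+1.
\end{equation}

\begin{lem}\label{lem:logs}
We have $\pi_\sigma(\Tr(\A))\not\subseteq\pi_\sigma(\Tr(\B))$ if and only if
some log following $\sigma$ separates $\A$ from~$\B$.
\end{lem}

\begin{proof}
Once it has kept $v_{i-1}$, the projection keeps the next letter whose date is
at least $\sigma(v_{i-1})$. All remaining letters have date at least
$t_{i-1}$, so this is the next letter whose date is at least
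$\max(t_{i-1},\sigma(v_{i-1}))$. Hence, for any word $v_n$ in the image of
$\pi_\sigma$, Equation~\eqref{eq:follow} defines a log. Moreover, for any log
$\lambda$ following $\sigma$, a word $w$ fits $\lambda$ if and only if
$\pi_\sigma(w)=v_n$. The lemma follows.
\end{proof}

\begin{defi}[Admissible log]
A log of length $n$ is \emph{admissible}
\begin{itemize}
\item for the first $N$ observations, if it follows $\sigma_N$;
\item for $N$ static observations, if it follows $\sigma_\tau$;
\item for $N$ dynamic observations, if $n<N$, or $n=N$ and $s_{N+1}=\infty$.
\end{itemize}
\end{defi}

In all three cases an admissible log has length at most~$N$. The only other
thing we need to know is the following, which is read off the definitions.
\begin{itemize}
\item[$(\ast)$] Admissibility is decided, in polynomial time, from $N$, $n$,
and the relative order of $t_0,s_1,t_1,\dots,s_{n+1}$, the entries of $\tau$
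(if any), and~$\infty$.
\end{itemize}

\begin{lem}\label{lem:admissible}
For each of the three attackers, $\A$ fails to be weakly opaque if and only if
some admissible log separates $\A_\priv$ from $\A_\pub$. For full opacity, the
same holds with separation in either direction.
\end{lem}

\begin{proof}
For the first two attackers, this is Lemma~\ref{lem:logs}. Consider the third.
If $\sigma$ is $N$-finite for $\A$, we may set it to $\infty$ on all words of
length at least $N$ without changing $\pi_\sigma$ on $\Tr(\A)$. Every log
following $\sigma$ is then admissible. Conversely, an admissible log follows
the function given by $\sigma(v)=s_{|v|+1}$ for $|v|\leq n$ and
$\sigma(v)=\infty$ otherwise. This function is non-decreasing, and it is
$N$-finite because it is infinite on words of length~$N$. In both directions,
Lemma~\ref{lem:logs} concludes.
\end{proof}

\subsection{Stretching Time}\label{sec:stretch}

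Let $K$ be a positive integer, and let $K\A$ be $\A$ with all its constants
multiplied by~$K$. A \emph{$K$-stretch} is an increasing bijection $h$ of
$\Rp$ such that $h(t+1)=h(t)+K$ for all~$t$. In particular, $h(j)=Kj$ for
$j\in\Nat$. We put $h(\infty)=\infty$, and apply $h$ to words, logs and
sequences date by date.

\begin{lem}\label{lem:stretch}
\leavevmode
\begin{enumerate}
\item Any set of fewer than $K$ dates is mapped into $\Nat$ by some
$K$-stretch.
\item Let $h$ be a $K$-stretch. A log $\lambda$ separates $\A$ from $\B$ if
and only if $h(\lambda)$ separates $K\A$ from $K\B$. It is admissible if and
only if $h(\lambda)$ is, with $\tau$ replaced by $h(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $0=f_0<f_1<\dots<f_K=1$ including the fractional parts of the given
dates. Put $h(j+f_i)=Kj+i$ for $j\in\Nat$ and $0\leq i<K$, and interpolate
linearly.

(2) For dates $t'\leq t$ and $c\in\Nat$, we have $h(t'+c)=h(t')+Kc$, and
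therefore
\[
t-t'\bowtie c\iff h(t)-h(t')\bowtie Kc.
\]
Every comparison in a guard or an invariant is of this form. Applying $h$ to
all dates is thus a bijection from the runs of $\A$ to those of $K\A$, so
$\Tr(K\A)=h(\Tr(\A))$. The same goes for~$\B$. Since $h$ preserves the order,
$w$ fits $\lambda$ if and only if $h(w)$ fits $h(\lambda)$, and admissibility
is preserved by~$(\ast)$.
\end{proof}

\begin{exa}\label{exa:log}
Let $\tau=(1,2)$. The word $(a,0.4)(b,1.3)(a,1.9)(a,2.8)(b,3)$ fits the
admissible log $(1,b,1.3)(2,a,2.8)\,\infty$. The $3$-stretch with $f_1=0.3$
and $f_2=0.8$ maps this log to $(3,b,4)(6,a,8)\,\infty$. The dates of the two
unseen occurrences of $a$ do not become integers, and do not need to.
\end{exa}

\subsection{\coNEXP-membership}\label{sec:upper}

A log is \emph{integral} if all its finite dates are integers. We show that
fitting such a log is expressed by a product of Boolean matrices.

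\paragraph{Adding one clock.}
Given $\A$, delete the edges leaving final locations, and connect each final
location by an unguarded $\varepsilon$-edge to a new location $\top$ without
invariant. Add a clock $z$, conjoin $z\leq 1$ to every invariant, and conjoin
$z<1$ to every guard. Finally, give every location a loop with guard $z=1$
that resets $z$. We call these loops \emph{ticks}, and count them neither as
actions nor as $\varepsilon$-edges. Let $\A^\sharp$ be the resulting TA.

The paths of $\A^\sharp$ that end in $\top$ have exactly the traces of $\A$,
and can be extended by any number of ticks. An edge other than a tick, taken
at date $t$, is preceded by exactly $\lfloor t\rfloor$ ticks, and $z$ is then
the fractional part of~$t$.

\paragraph{The matrices.}
We define Boolean matrices indexed by the regions of $\A^\sharp$. Entry
$(r,r')$ is $1$ when the region automaton has a walk from $r$ to $r'$ of the
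following form:
\begin{center}
\begin{tabular}{ll}
$\Off$: & any number of edges other than ticks, then one tick;\\
$\On$: & any number of $\varepsilon$-edges, then one tick;\\
$\Obs_a$: & any number of $\varepsilon$-edges, then one $a$-edge, with $z=0$
in $r'$.
\end{tabular}
\end{center}
Let $\alpha$ be the row vector of the initial region. Let $\beta_\Off$ be the
column vector of the regions from which $\top$ is reachable, and $\beta_\On$
that of the regions from which it is reachable using only $\varepsilon$-edges
and ticks. All of these are computed by graph searches. For an integral log
$\lambda$, consider the Boolean product
\[
\Phi_\A(\lambda)=\alpha\cdot
\prod_{i=1}^{n}\big(\Off^{\,s_i-t_{i-1}}\;\On^{\,t_i-s_i}\;\Obs_{a_i}\big)
\cdot
\begin{cases}
\Off^{\,s_{n+1}-t_n}\,\beta_\On & \text{if } s_{n+1}<\infty,\\
\beta_\Off & \text{if } s_{n+1}=\infty.
\end{cases}
\]
The exponents are the differences between consecutive finite dates of
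$\lambda$, which we call its \emph{gaps}. For instance, the integral log of
Example~\ref{exa:log} gives
$\alpha\,\Off^3\,\On\,\Obs_b\,\Off^2\,\On^2\,\Obs_a\,\beta_\Off$.

\begin{lem}\label{lem:product}
Some trace of $\A$ fits the integral log $\lambda$ if and only if
$\Phi_\A(\lambda)=1$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:regions}, the product is $1$ if and only if $\A^\sharp$
has a path to $\top$ that splits into blocks of the forms prescribed by the
successive factors.

Take such a path. The $a_i$-edge ending the $i$th $\Obs$ block is preceded by
$t_i$ ticks and has $z=0$, so its date is~$t_i$. Let $u_1,\dots,u_{n+1}$ be
the parts of the trace before, between and after these $n$ edges. If $s_i$ is
finite, every action of $u_i$ lies in an $\Off$ block. It is then preceded by
fewer than $s_i$ ticks, so its date is smaller than~$s_i$. Hence the trace
fits~$\lambda$.

Conversely, take a path to $\top$ whose trace fits $\lambda$, and extend it by
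ticks so that it reaches the last finite date of~$\lambda$. Cut it after each
of the $n$ edges producing the letters $(a_i,t_i)$, and after each tick up to
that date. The edge producing $(a_i,t_i)$ is preceded by $t_i$ ticks and has
$z=0$. The actions of $u_i$ come before the tick at date $s_i$, when $s_i$ is
finite. The pieces therefore have the prescribed forms.
\end{proof}

\begin{lem}\label{lem:short}
Let $\A^\sharp$ and $\B^\sharp$ have at most $m$ regions each, and let
$R=2^{2m^2}$. Let $\theta\in\Nat$ bound $\tau_0,\dots,\tau_{N-1}$, with
$\theta=0$ if there is no~$\tau$. If some admissible integral log separates
$\A$ from $\B$, then so does one whose gaps are all at most $\theta+R$.
\end{lem}

\begin{proof}
Consider a gap $k>\theta+R$. It is the exponent of a matrix $P$ in $\Phi_\A$
and of a matrix $Q$ in $\Phi_\B$. The pair $(P^j,Q^j)$ takes at most $R$
values, and its value at $j$ determines its value at $j+1$. Hence
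$(P^k,Q^k)=(P^{k'},Q^{k'})$ for some $k'$ with $\theta<k'\leq\theta+R$.

Subtract $k-k'$ from all finite dates after this gap. No other gap changes, so
both products keep their values, and the new log is separating by
Lemma~\ref{lem:product}. The moved dates were, and still are, larger than
$\theta$ and than all dates before the gap. The new log is thus admissible
by~$(\ast)$. Repeat this for each long gap.
\end{proof}

\begin{prop}\label{prop:upper}
Given TAs $\A,\B$ and one of the three attackers, deciding whether some
admissible log separates $\A$ from $\B$ is in \NEXP.
\end{prop}

\begin{proof}
In the static case, first multiply $\tau$ and all constants by a common
denominator of the entries of~$\tau$. This is a stretch, so it preserves the
answer, and the input grows polynomially. We may thus assume that $\tau$
consists of integers.

Let $K=2N+2$. Every $K$-stretch maps $\tau$ to $K\tau$, and an admissible log
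has fewer than $K$ dates besides~$t_0$. By Lemma~\ref{lem:stretch}, the
question is therefore whether some \emph{integral} log, admissible with
$K\tau$ in place of $\tau$, separates $K\A$ from $K\B$.

Suppose that $\A$ and $\B$ each have at most $\ell$ locations and $H$ clocks,
and constants at most $M$, with $M\geq 1$. Then $(K\A)^\sharp$ and
$(K\B)^\sharp$ each have at most
\[
m=(\ell+1)\,(H+1)!\;2^{H+1}\,(2KM+2)^{H+1}
\]
regions, which is exponential in the size of the input. Compute their
matrices. Guess an integral log of length at most $N$ whose gaps obey the
bound of Lemma~\ref{lem:short}, applied to $K\A$, $K\B$ and $K\tau$. Each gap
has $O(m^2+\log(\theta+2))$ bits. Accept if the log is admissible,
$\Phi_{K\A}(\lambda)=1$ and $\Phi_{K\B}(\lambda)=0$, evaluating the powers by
repeated squaring. This is correct by Lemmas~\ref{lem:product}
and~\ref{lem:short}, and takes time polynomial in $N$, $m$ and the size of the
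input.
\end{proof}

By Lemma~\ref{lem:admissible}, the six opacity problems are in \coNEXP. So is
inclusion of $N$-bounded languages, by Lemma~\ref{lem:logs}, because
$\pi_{\sigma_N}$ is the identity on words of length at most~$N$.

\begin{rem}\label{rem:tau}
The encoding of $\tau$ hardly matters. The running time is polynomial in $N$,
so repeated entries may be given with binary multiplicities. Irrational
entries may be given by their integral parts and the order of their fractional
parts (including which ones are zero). From these data,
Lemma~\ref{lem:stretch} with $K=N+1$ yields an equivalent instance with
integer entries.
\end{rem}

\subsection{\coNEXP-hardness}\label{sec:lower}

We reduce from the following problem.

\begin{thm}[\cite{PY86}]\label{thm:col}
Given a Boolean circuit computing the adjacency relation of a graph $G$ with
vertices $1,\dots,2^d$, encoded on $d$ bits, it is \NEXP-complete to decide
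whether $G$ is 3-colourable.
\end{thm}

The only construction on TAs that we need is the next one. Circuits have
fan-in at most two, and their inputs count as gates.

\begin{lem}\label{lem:circuit}
Let $\Gamma$ be a directed graph on $\{0,1\}^b$, given by a circuit that tests
whether $(u,v)$ is an arc. One can build in polynomial time a TA whose traces
are the words $(a,k)$ such that $k\geq 1$ and $\Gamma$ has a walk of length
$k$ from $1^b$ to~$0^b$.
\end{lem}

\begin{proof}
The TA has clocks $z,x_1,\dots,x_b$ and one clock $y_g$ for each gate~$g$. It
works in rounds. A round starts with an edge out of the initial location that
has guard $z=1$ and resets $z$, and all its other edges require $z=0$. Round
$k$ thus takes place at date $k$, and when it starts, all the $x_i$ and $y_g$
are positive integers. They encode the current vertex $u$, with $u_i=1$ if
$x_i=1$ and $u_i=0$ if $x_i>1$. In the first round, $u=1^b$.

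A round is a chain of locations, linked by parallel $\varepsilon$-edges, that
does the following.
\begin{enumerate}
\item For each gate $g$ in topological order, reset $y_g$ exactly when $g$ has
value~$1$. The value of the input $u_i$ is read from $x_i$, and that of the
input $v_i$ is chosen freely. Any other gate reads its predecessors $g'$
through the guards $y_{g'}=0$ and $y_{g'}>0$, which takes at most four edges.
\item Check that the clock of the output gate is $0$.
\item For each $i$, reset $x_i$ exactly when the clock of the input $v_i$
is~$0$.
\end{enumerate}
The TA then returns silently to its initial location. If all the $x_i$ are
positive, that is, if $v=0^b$, it may instead enter its final location by an
$a$-edge.

A round can be completed exactly when the chosen $v$ is a successor of~$u$.
One time unit later, $x_i=1$ holds exactly when $v_i=1$, so the next round
starts from~$v$.
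\end{proof}

\begin{prop}\label{prop:lower}
From a circuit for $G$, one can build in polynomial time TAs $\A$ and $\B$
with $1$-bounded languages over a single action, such that
$\Tr(\B)\subseteq\Tr(\A)$, with equality if and only if $G$ is not
3-colourable.
\end{prop}

\begin{proof}
Let $p_i$ be the $i$th odd prime. The $j$th prime is at most $j^2$ for
$j\geq 2$ (see~\cite{RS62}), so $p_1,\dots,p_{2^d}$ have at most $2d+2$ bits.
An integer $k$ gives vertex $i$ the colour $(k\bmod p_i)\bmod 3$. Call $k$
\emph{bad} if it gives two adjacent vertices the same colour. By the Chinese
remainder theorem, every assignment of three colours comes from arbitrarily
large integers. Hence, for any $T$,
\begin{equation}\label{eq:bad}
G\text{ is not 3-colourable}\iff\text{every }k\geq T\text{ is bad.}
\end{equation}

Consider a deterministic Turing machine that takes the circuit and two
positive integers $p,q$ of $2d+2$ bits, and accepts if and only if
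$(p,q)=(p_i,p_j)$ for adjacent vertices $i,j$. It finds $i$ and $j$ by
counting primes with trial division, and then evaluates the circuit. This
takes polynomial space, so its configurations can be encoded on a polynomial
number $e$ of bits, and it halts within $T=2^e$ steps. Write $\gamma_{p,q}$
for its initial configuration, and $\gamma^+$ for the successor of a
configuration $\gamma$, with $\gamma^+=\gamma$ if $\gamma$ is halting.

Let $\Gamma$ have vertices $\mathit{start}$ and $\mathit{end}$, and the tuples
$(p,q,r,r',\gamma)$ with $p,q$ as above, $0\leq r<p$ and $0\leq r'<q$. Its
arcs are
\begin{align*}
\mathit{start}&\to(p,q,0,0,\gamma_{p,q}),\\
(p,q,r,r',\gamma)&\to
  \big(p,\,q,\,(r+1)\bmod p,\,(r'+1)\bmod q,\,\gamma^+\big),\\
(p,q,r,r',\gamma)&\to\mathit{end}
  \qquad\text{if $\gamma$ is accepting and }r\equiv r'\pmod 3.
\end{align*}
Encode the vertices on a polynomial number $b$ of bits, with
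$\mathit{start}=1^b$ and $\mathit{end}=0^b$, and leave unused codes isolated.
Arcs are recognisable in polynomial time, so a circuit for $\Gamma$ can be
built in polynomial time.

After $k+1$ steps from $\mathit{start}$, a walk that has not ended is at
$(p,q,k\bmod p,k\bmod q,\gamma)$, where $\gamma$ is the configuration reached
from $\gamma_{p,q}$ in $k$ steps. If $k\geq T$, the machine has halted. So for
$k\geq T$, there is a walk of length $k+2$ from $\mathit{start}$ to
$\mathit{end}$ if and only if $k$ is bad.

Let $\B$ be the TA of Lemma~\ref{lem:circuit}, with one more clock, never
reset, that restricts the $a$-edge to dates at least $T+2$. Let $\A$ loop
silently once per time unit, and end with $a$ at any integer date at least
$T+2$. Then
\[
\Tr(\A)=\{(a,k+2)\mid k\in\Nat,\ k\geq T\},\qquad
\Tr(\B)=\{(a,k+2)\mid k\geq T,\ k\text{ is bad}\},
\]
and~\eqref{eq:bad} concludes.
\end{proof}

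\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership was proved in Section~\ref{sec:upper}. By Theorem~\ref{thm:col} and
Proposition~\ref{prop:lower}, inclusion of $1$-bounded languages is
\coNEXP-hard.

For opacity, join these TAs $\A$ and $\B$ by a new initial location, from
which $\varepsilon$-edges lead at date $0$ to their initial locations. Declare
exactly the locations of $\A$ private. The private traces are then $\Tr(\A)$,
and the public traces are $\Tr(\B)$. If these sets are equal, the TA is fully
opaque against every~$\sigma$. If they are not, it is not even weakly opaque
against $\sigma_1$, nor against $\sigma_\tau$ for $\tau=(0)$, since both
projections are the identity on one-letter words. As $\sigma_1$ is $1$-finite,
all six opacity problems are \coNEXP-hard already for $N=1$.
\end{proof}

\section{Conclusion and Perspectives}\label{sec:conclusion}

We proved that opacity against an attacker with $N$ observations is
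\coNEXP-complete, for each of the three attackers of~\cite{ADL26}. The upper
bound rests on the fact that a counterexample has few dates, which can all be
made integers before the region automaton is built. The lower bound uses one
action, one observation and integer dates only, so it also applies to
one-action TAs and to discrete time.

\paragraph{Future work.}
The algorithm uses nothing about the attacker beyond the bound on the length
of its logs and Property~$(\ast)$. It therefore extends to other rules for
switching the sensor on, provided that they depend only on the order of dates.
Our lower bound needs an unbounded number of clocks. It says nothing about
one-clock TAs, which~\cite{ADL26} places between \textsf{PSPACE} and \coNEXP.

\end{document}
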